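\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\Cay{\mathrm{Cay}}
\def\Core{\mathrm{Core}}
\def\ZZZ{\mathbb{Z}}
\def\DD{\mathcal{D}}
\def\la{\langle}
\def\ra{\rangle}

\title{On generating left-right transversals of subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A left-right transversal of a subgroup $H$ of a group $G$ is a subset of $G$ which contains exactly one element of each left coset and exactly one element of each right coset of $H$. Button, Chiodo and Zeron-Medina Laris asked whether a subgroup of finite index has a left-right transversal generating $G$ whenever its index is at least the minimum number $d(G)$ of generators of $G$. This was known for $d(G)\le 4$ and for some special classes of subgroups. In this paper we answer the question affirmatively in full. Moreover, we prove that every generating $n$-tuple of $G$ with $n\le |G:H|$ is Nielsen equivalent to a tuple whose entries lie in distinct left cosets and in distinct right cosets of $H$. We also obtain the corresponding result for common transversals of two subgroups of the same index at least $13$, and we prove that a subgroup $H$ of a group $G$ of odd order is a perfect code in a connected Cayley graph of $G$ if and only if $|G:H|\ge 2d(G)+1$.
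\end{abstract}

\section{Introduction}

Throughout the paper $G$ is a finitely generated group, finite or infinite, and $d(G)$ is the smallest size of a generating set of $G$. Groups act on the right. The core of a subgroup $H$ of $G$, that is, the intersection of its conjugates, is denoted by $\Core_G(H)$.

Let $H$ and $K$ be subgroups of $G$. A subset of $G$ is a \emph{common transversal} of $(H,K)$ if it contains exactly one element of each right coset $Hg$ and exactly one element of each left coset $gK$. When $H=K$ it is called a \emph{left-right transversal} of $H$. It is a classical fact that two subgroups of the same finite index have a common transversal; see Hall \cite{Hall}, and see \cite{BCZ14} for the history of this result and a short proof. A subgroup of infinite index need not have a left-right transversal.

A \emph{Nielsen move} on a tuple $(x_1,\ldots,x_n)$ of elements of $G$ interchanges two entries, inverts an entry, or replaces $x_i$ by $x_ix_j$ for some $j\ne i$. Two tuples are \emph{Nielsen equivalent} if a finite sequence of such moves takes one to the other, and in this case they generate the same subgroup. In particular, an entry $y$ may be replaced by $uyv$ for any $u,v$ in the subgroup generated by the other entries. Adapting a term from \cite{CCDP}, we say that $(x_1,\ldots,x_n)$ is \emph{diagonal} for $(H,K)$ if $Hx_1,\ldots,Hx_n$ are pairwise distinct and $x_1K,\ldots,x_nK$ are pairwise distinct.

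\medskip
\textbf{Generating transversals.}~
Answering a question of Jain, Cameron \cite{Cam} proved that every core-free subgroup of a finite group $G$ has a right transversal which generates $G$. His proof uses a theorem of Whiston \cite{Whi} that depends on the classification of finite simple groups. For an arbitrary subgroup $H$ of finite index, a transversal can generate $G$ only if $|G:H|\ge d(G)$. Button, Chiodo and Zeron-Medina Laris \cite[Theorem 3.7]{BCZ16} proved that this condition is sufficient for one-sided transversals. They proved that it is sufficient for left-right transversals when $d(G)\le 3$, and they posed the following problem (see \cite[Question 1]{BCZ16} and \cite[Question 1.3]{CCDP}):
\begin{quote}
\emph{If $H$ has finite index in $G$ and $|G:H|\ge d(G)$, must $H$ have a left-right transversal which generates $G$?}
\end{quote}
In \cite{CCDP}, Chiodo, Crumplin, Donlan and Piwek gave an affirmative answer in each of the following cases: $d(G)=4$; $H$ is malnormal; $|H:H\cap gHg^{-1}|\le 2$ for all $g\in G$; every nontrivial divisor of $|G:\Core_G(H)|$ is at least $2d(G)-1$. They also treated some finite groups with $H$ of special structure, and they formulated the stronger problem of making a \emph{given} generating tuple diagonal by Nielsen moves. As far as we know, these are the best results to date, and the problem has been open for every value $d(G)\ge 5$.

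\medskip
\textbf{Subgroup perfect codes.}~
Left-right transversals also occur in algebraic graph theory. Let $S=S^{-1}$ be a subset of $G\setminus\{1\}$. The \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$, and the neighbours of $g$ are the elements $sg$ with $s\in S$. It is connected precisely when $S$ generates $G$. A \emph{perfect code} in a graph is an independent set of vertices such that every other vertex has exactly one neighbour in it. Since $sg\in H$ is equivalent to $s\in Hg^{-1}$, a subgroup $H$ is a perfect code in $\Cay(G,S)$ if and only if $S\cup\{1\}$ is a right transversal of $H$. Being inverse-closed, such a transversal is left-right. The study of the subgroups that arise in this way was begun by Huang, Xia and Zhou \cite{HXZ18}, and for finite groups they were characterized by Chen, Wang and Xia \cite{CWX} and by Zhang and Zhou \cite{ZZ}. In a group of odd order every subgroup arises (see \cite[Corollary 1.2]{MWWZ} and \cite[Theorem 3.5]{ZZ}). These results do not require the Cayley graph to be connected.

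Our starting point is the proof of \cite[Theorem 3.1]{ZZ}. There one takes a maximal partial transversal and enlarges it inside a double coset $HgH$ by elements $ugv$ with $u,v\in H$, using $u$ to select the left coset and $v$ to select the right coset. (The underlying grid structure of a double coset is the ``chessboard'' of \cite{BCZ14, BCZ16}.) We follow the same plan, except that $u$ and $v$ must now come from the subgroup $L$ generated by the elements already chosen, so that the replacement is achieved by Nielsen moves. It turns out that, once $L$ is transitive on the cosets, there is enough freedom to fill at least half of every double coset. Once $L$ has the same orbits as $G$ on \emph{pairs} of cosets, there is enough freedom to fill all of it. So the problem is to reach the second situation before the halves are used up. For this we use subproducts of generators, a device introduced by Babai, Luks and Seress \cite{BLS}, together with a relative form of inequalities of Ree \cite{Ree} and Scott \cite{Scott}.

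\medskip
\textbf{Main results.}~
After some preparation in Section \ref{sec:lem}, we prove two general results in Section \ref{sec:gen}. The first is a sharp logarithmic bound on the number of entries of a generating tuple that are needed, after Nielsen moves, to produce the orbits of $G$ on a finite set (see Theorem \ref{orbits}). The second is a sufficient condition for a generating tuple to be Nielsen equivalent to a diagonal one (see Theorem \ref{basic}).

In Section \ref{sec:lr}, we solve the problem of Button, Chiodo and Zeron-Medina Laris in its stronger form, for all groups and all subgroups, including those of infinite index (see Theorem \ref{main} and Corollary \ref{answer}). In Section \ref{sec:app}, we extend the solution to common transversals of two subgroups of the same finite index at least $13$ (see Theorem \ref{two}), and we observe that this extension fails for index $4$. Finally, we determine which subgroups of a group of odd order are perfect codes in connected Cayley graphs (see Theorem \ref{code}). All proofs are elementary and self-contained.

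\section{Lemmas}
\label{sec:lem}

We collect five lemmas here, of which the first two and the last are well known. Given subgroups $H$ and $K$ of $G$, we write $\Omega$ and $\Omega'$ for the sets of right cosets of $H$ and $K$, respectively, and we write $\alpha\in\Omega$ and $\beta\in\Omega'$ for the cosets $H$ and $K$ themselves. The group $G$ acts on $\Omega$, $\Omega'$ and $\Omega\times\Omega'$ by right multiplication. Note that $(x_1,\ldots,x_n)$ is diagonal for $(H,K)$ if and only if the points $\alpha x_i$ are pairwise distinct and the points $\beta x_i^{-1}$ are pairwise distinct. By a double coset we always mean a set $D=HgK$, and we put
$$
\Delta(D)=\{(Hx,Ky): xy^{-1}\in D\}\subseteq\Omega\times\Omega'.
$$
Thus, for $x\in G$,
\begin{equation}
\label{eq:D}
x\in D \iff (\alpha x,\beta)\in\Delta(D) \iff (\alpha,\beta x^{-1})\in\Delta(D).
\end{equation}

\begin{lem}
\label{double}
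Let $H$ and $K$ be subgroups of $G$ of the same finite index $m$. Then $D\mapsto\Delta(D)$ is a bijection from the double cosets to the orbits of $G$ on $\Omega\times\Omega'$. Each double coset $D$ contains the same number $\ell(D)$ of right cosets of $H$ as of left cosets of $K$, and $|\Delta(D)|=m\ell(D)$.
\end{lem}

\begin{proof}
The sets $\Delta(D)$ are $G$-invariant and partition $\Omega\times\Omega'$. Every orbit in $\Delta(D)$ contains a pair $(Hx,K)$ with $x\in D$, and $K$ permutes these pairs transitively. Hence $\Delta(D)$ is an orbit. By \eqref{eq:D}, counting its elements by their second coordinates gives $m$ times the number of right cosets of $H$ in $D$. Counting them by their first coordinates gives $m$ times the number of left cosets of $K$ in $D$.
\end{proof}

\begin{lem}
\label{complete}
Let $H$ and $K$ be subgroups of $G$. Let $E$ be a union of double cosets, in each of which the set of right cosets of $H$ and the set of left cosets of $K$ have the same cardinality. Then the entries of any diagonal tuple of elements of $E$ lie in a subset of $E$ that contains exactly one element of each right coset of $H$ in $E$ and exactly one element of each left coset of $K$ in $E$.
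\end{lem}

\begin{proof}
In a double coset $HgK\subseteq E$ the tuple meets the same finite number of right cosets of $H$ as of left cosets of $K$. So the remaining right cosets can be matched bijectively with the remaining left cosets. For $h\in H$ and $k\in K$, the cosets $Hgk$ and $hgK$ share the element $hgk$. We adjoin one common element for each matched pair.
\end{proof}

If $G$ acts on a finite set $X$ and $M$ is a subgroup of $G$, then $o_X(M)$, or simply $o(M)$, denotes the number of orbits of $M$ on $X$. Observe that $o(M)\ge o(G)$, with equality exactly when $M$ and $G$ have the same orbits. If the permutation group induced by $G$ on $X$ has odd order, then all orbits of $M$ have odd length, and so
\begin{equation}
\label{eq:parity}
o(M)\equiv |X| \pmod 2.
\end{equation}

For $L=\{1\}$ the next lemma is Ree's inequality \cite{Ree} for three permutations, which Scott \cite{Scott} extended to linear representations. We need it relative to an arbitrary subgroup $L$.

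\begin{lem}
\label{ree}
Let $G$ act on a finite set $X$, let $L$ be a subgroup of $G$, and let $a,b\in G$. Then
$$
o(\la L,a\ra)+o(\la L,b\ra)+o(\la L,ab\ra)\le o(L)+2\,o(\la L,a,b\ra).
$$
\end{lem}

\begin{proof}
Let $V$ be the real inner product space with orthonormal basis $X$, on which $G$ acts by isometries. The subspace $V^M$ of vectors fixed by a subgroup $M$ has dimension $o(M)$. Put $W=V^{\la L,a,b\ra}$, and let $V_0,V_1,V_2,V_3$ be the orthogonal complements of $W$ in $V^L$, $V^{\la L,a\ra}$, $V^{\la L,b\ra}$, $V^{\la L,ab\ra}$, respectively. The assertion is equivalent to $\dim V_1+\dim V_2+\dim V_3\le\dim V_0$. As $V_1,V_2,V_3$ lie in $V_0$, it is enough to show that their sum is direct.

Suppose that $v_1+v_2+v_3=0$ with $v_i\in V_i$. Then $ab$ fixes $v_1+v_2$, that is, $(v_1+v_2)a=(v_1+v_2)b^{-1}$. Since $v_1a=v_1$ and $v_2b=v_2$, this becomes
\begin{equation}
\label{eq:v}
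v_2a-v_2=v_1b^{-1}-v_1.
\end{equation}
The left-hand side is orthogonal to $v_1$, because $(v_2a)\cdot v_1=(v_2a)\cdot(v_1a)=v_2\cdot v_1$. Therefore $(v_1b^{-1})\cdot v_1=v_1\cdot v_1$. The vectors $v_1b^{-1}$ and $v_1$ have the same length, so they are equal. Hence $v_1\in W\cap V_1=\{0\}$. Now \eqref{eq:v} gives $v_2a=v_2$, whence $v_2\in W\cap V_2=\{0\}$ and $v_3=0$.
\end{proof}

The \emph{subproducts} of a tuple $(y_1,\ldots,y_p)$ are the $2^p$ words $y_1^{\epsilon_1}\cdots y_p^{\epsilon_p}$ with all $\epsilon_i\in\{0,1\}$. They include the empty word.

\begin{lem}
\label{average}
Let $G$ act on a finite set $X$, and write $\delta(M)=o(M)-o(G)$ for each subgroup $M$ of $G$. Suppose that $G=\la L,y_1,\ldots,y_p\ra$, where $L$ is a subgroup. Then the average of $\delta(\la L,w\ra)$ over all subproducts $w$ of $(y_1,\ldots,y_p)$ is at most $\delta(L)/2$.
\end{lem}

\begin{proof}
We use induction on $p$. If $p=0$, then $\delta(L)=0$ and the result holds. Let $p\ge1$ and $L'=\la L,y_p\ra$. For each subproduct $w$ of $(y_1,\ldots,y_{p-1})$, Lemma \ref{ree} with $a=w$ and $b=y_p$ yields
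$$
\delta(\la L,w\ra)+\delta(\la L,wy_p\ra)\le\delta(L)-\delta(L')+2\,\delta(\la L',w\ra).
$$
Take the average over these $2^{p-1}$ words $w$. On the left we obtain twice the average to be estimated. By the induction hypothesis applied to $L'$, on the right we obtain at most $\delta(L)$.
\end{proof}

\begin{lem}
\label{rank}
Let $P$ be a permutation group on a finite set $X$. Then $d(P)\le |X|-o(P)$. If $|P|$ is odd, then $d(P)\le(|X|-o(P))/2$.
\end{lem}

\begin{proof}
We use induction on $|P|$, the case $|P|=1$ being clear. Let $Q$ be the stabilizer of a point $\gamma$ moved by $P$. Starting from $Q$, adjoin elements of $P$ one at a time, each enlarging the orbit of $\gamma$, until this orbit is $\gamma P$. The resulting subgroup is $P$. Each step lowers the number of orbits, and by \eqref{eq:parity} it lowers it by at least $2$ if $|P|$ is odd. Thus $d(P)\le d(Q)+o(Q)-o(P)$, and $d(P)\le d(Q)+(o(Q)-o(P))/2$ in the odd case. The result follows from the induction hypothesis for $Q$.
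\end{proof}

\section{Some general results on generating tuples}
\label{sec:gen}

It is a standard fact in computational group theory that $O(\log|X|)$ random subproducts of the generators of a permutation group on $X$ are likely to generate a subgroup with the same orbits; see \cite{BLS, CF}. For subgroups of small index we have no room to spare, so we need the following exact version.

\begin{theorem}
\label{orbits}
Let $G$ act on a finite set $X$, let $(x_1,\ldots,x_n)$ be a generating tuple of $G$, and let $0\le s\le n$. Put $\delta=o(\la x_1,\ldots,x_s\ra)-o(G)$. Then, after suitable Nielsen moves on the last $n-s$ entries, there is an integer $j$ with $0\le j\le n-s$ such that the subgroups $L_i=\la x_1,\ldots,x_{s+i}\ra$ satisfy
$$
o(L_0)>o(L_1)>\cdots>o(L_j)=o(G)
$$
and the following hold:
\begin{enumerate}[\rm (a)]
\item $j\le\lfloor\log_2(\delta+1)\rfloor$;
\item if the permutation group induced by $G$ on $X$ has odd order, then $j\le\lfloor\log_2(\delta/2+1)\rfloor$.
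\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $L_0,\ldots,L_i$ have been constructed and that $\delta_i=o(L_i)-o(G)$ is positive. Apply Lemma \ref{average} to $L_i$ and $(x_{s+i+1},\ldots,x_n)$. The empty subproduct contributes $\delta_i$, which exceeds $\delta_i/2$. Hence some nonempty subproduct $w$ satisfies $o(\la L_i,w\ra)-o(G)<\delta_i/2$. Any entry occurring in $w$ occurs only once, so Nielsen moves on $(x_{s+i+1},\ldots,x_n)$ can replace that entry by $w$ and bring it to position $s+i+1$. This defines $L_{i+1}$, with $2\delta_{i+1}<\delta_i$. We stop when we reach $j$ with $\delta_j=0$.

Since the $\delta_i$ are integers, we have $2(\delta_{i+1}+1)\le\delta_i+1$ for $i<j$. Therefore $2^j\le\delta+1$, which is (a). In (b), the numbers $\delta_i/2$ are integers by \eqref{eq:parity}, and the same argument applied to them gives $2^j\le\delta/2+1$.
\end{proof}

\begin{rem}
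If $G$ is transitive of degree $m$, then Theorem \ref{orbits} says that every generating tuple is Nielsen equivalent to one in which at most $\lfloor\log_2m\rfloor$ entries already generate a transitive subgroup. The regular action of $\ZZZ_2^k$ shows that this bound is best possible.
\end{rem}

The results of the last two sections all rest on the next theorem. Let $H$ and $K$ have the same finite index. We call a set $\DD$ of double cosets \emph{admissible} if either $\DD$ consists of all double cosets, or $H=K$ and $\DD$ contains at least one of $HgH$ and $Hg^{-1}H$ for every $g\in G\setminus H$. We put
$$
c(\DD)=\sum_{D\in\DD}\ell(D),\qquad N(\DD)=\sum_{D\in\DD}\left\lceil\frac{\ell(D)}{2}\right\rceil.
$$

\begin{theorem}
\label{basic}
Let $H$ and $K$ be subgroups of $G$ of the same finite index $m$, and let $\DD$ be an admissible set of double cosets. Let $(x_1,\ldots,x_n)$ be a generating tuple of $G$. Suppose that, for some $t\le\min\{n,N(\DD)\}$, the subgroup $M=\la x_1,\ldots,x_t\ra$ has the same orbits on $\Omega\times\Omega'$ as $G$. Then $(x_1,\ldots,x_n)$ is Nielsen equivalent to a tuple whose first $\min\{n,c(\DD)\}$ entries lie in members of $\DD$ and form a diagonal tuple for $(H,K)$.
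\end{theorem}

\begin{proof}
Let $E$ be the union of the members of $\DD$. Take the largest $s\le\min\{n,c(\DD)\}$ for which some tuple Nielsen equivalent to the given one has the following two properties: its first $t$ entries generate $M$, and its first $s$ entries lie in $E$ and form a diagonal tuple. (The given tuple has these properties for $s=0$.) Denote such a tuple again by $(x_1,\ldots,x_n)$. Assume, for a contradiction, that $s<\min\{n,c(\DD)\}$.

Set $L=\la x_1,\ldots,x_s\ra$, $O=\alpha L$ and $O'=\beta L$. Call the points $\alpha x_1,\ldots,\alpha x_s$ of $\Omega$ and the points $\beta x_1^{-1},\ldots,\beta x_s^{-1}$ of $\Omega'$ \emph{occupied}, and call all other points \emph{free}. The occupied points lie in $O$ and $O'$, respectively. Since $s<m$, each of $\Omega$ and $\Omega'$ has a free point. In each case below we use Nielsen moves, leaving $x_1,\ldots,x_s$ unchanged, to put into position $s+1$ an element $x\in E$ such that $\alpha x$ and $\beta x^{-1}$ are free. If $s<t$, then the moves involve only the first $t$ entries, and if $s\ge t$, then they change only the entry $x_{s+1}$. So the first $t$ entries still generate $M$, and the choice of $s$ is contradicted.

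Every orbit of $G$ on $\Omega\times\Omega'$ projects onto both factors, so $M$ is transitive on $\Omega$ and on $\Omega'$. In particular, $s<t$ in Cases 1 and 2 below.

\smallskip
\textbf{Case 1.}~$O\ne\Omega$ and $O'\ne\Omega'$.

There are indices $i,j$ with $s<i,j\le t$ such that $Ox_i\ne O$ and $O'x_j\ne O'$. If $O'x_i=O'$ and $Ox_j=O$, then $i\ne j$ and $x_ix_j$ leaves neither $O$ nor $O'$ invariant. Otherwise $x_i$ or $x_j$ itself has this property. So after Nielsen moves on $(x_{s+1},\ldots,x_t)$ we may assume that $y=x_{s+1}$ leaves neither set invariant. Since $O$ and $O'$ are finite, $Oy\not\subseteq O$ and $O'y^{-1}\not\subseteq O'$. Choose $u,v\in L$ with $\alpha uy\notin O$ and $\beta v^{-1}y^{-1}\notin O'$, and replace $y$ by $x=uyv$. As $O$ and $O'$ are $L$-invariant, we have $\alpha x\notin O$ and $\beta x^{-1}\notin O'$. Thus both points are free, and we are done if $x\in E$.

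If $x\notin E$, then $H=K$, and so $\alpha=\beta$ and $O=O'$. In this situation $x\notin H$, so $x^{-1}\in E$ by admissibility. Since $\alpha x^{-1}$ and $\alpha x$ both lie outside $O$, we may use $x^{-1}$ in place of $x$.

\smallskip
\textbf{Case 2.}~Exactly one of $O=\Omega$ and $O'=\Omega'$ holds.

Here $H\ne K$, so $E=G$. Suppose first that $O=\Omega$. Reordering $x_{s+1},\ldots,x_t$, we may assume that $y=x_{s+1}$ does not leave $O'$ invariant. Choose $v\in L$ with $\beta v^{-1}y^{-1}\notin O'$. Take a free point $\gamma\in\Omega$, and choose $u\in L$ with $\alpha u=\gamma v^{-1}y^{-1}$. Then $x=uyv$ satisfies $\alpha x=\gamma$ and $\beta x^{-1}\notin O'$.

If instead $O'=\Omega'$, then we may assume that $y=x_{s+1}$ does not leave $O$ invariant. Choose $u\in L$ with $\alpha uy\notin O$, and then $v\in L$ with $\beta v^{-1}=\gamma'uy$, where $\gamma'\in\Omega'$ is free. Then $x=uyv$ satisfies $\alpha x\notin O$ and $\beta x^{-1}=\gamma'$.

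\smallskip
\textbf{Case 3.}~$O=\Omega$ and $O'=\Omega'$.

For $D\in\DD$, let $s(D)$ be the number of indices $i\le s$ with $x_i\in D$. These numbers sum to $s$. If $s<t$, then $s<N(\DD)$, and we choose $D\in\DD$ with $s(D)<\lceil\ell(D)/2\rceil$, so that $s(D)<\ell(D)/2$. If $s\ge t$, then we use $s<c(\DD)$ to choose $D\in\DD$ with $s(D)<\ell(D)$. Write $\Delta=\Delta(D)$.

By \eqref{eq:D}, $\Delta$ contains exactly $\ell(D)-s(D)$ pairs $(\alpha,\gamma')$ with $\gamma'$ free. Let $\Delta_1$ be the union of the $L$-orbits of these pairs. Since $L$ is transitive on $\Omega$, every point of $\Omega$ is the first coordinate of at least $\ell(D)-s(D)$ pairs in $\Delta_1$. Hence $|\Delta_1|\ge m(\ell(D)-s(D))$. Likewise, the union $\Delta_2$ of the $L$-orbits of the pairs $(\gamma,\beta)\in\Delta$ with $\gamma$ free satisfies $|\Delta_2|\ge m(\ell(D)-s(D))$.

If $s<t$, then by Lemma \ref{double} both $\Delta_1$ and $\Delta_2$ contain more than half of the elements of $\Delta$. If $s\ge t$, then $L$ contains $M$ and is therefore transitive on $\Delta$, so $\Delta_1=\Delta_2=\Delta$. The element $y=x_{s+1}$ permutes $\Delta$, and so in either event $\Delta_1y\cap\Delta_2\ne\emptyset$. This means that
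$$
(\alpha,\gamma')uy=(\gamma,\beta)v^{-1}\in\Delta
$$
for some $u,v\in L$ and some free points $\gamma\in\Omega$ and $\gamma'\in\Omega'$. For $x=uyv$ we get $\alpha x=\gamma$ and $\beta x^{-1}=\gamma'$. Finally, $(\alpha x,\beta)\in\Delta$, so $x\in D\subseteq E$ by \eqref{eq:D}.
\end{proof}

\section{Left-right transversals}
\label{sec:lr}

In this section $H=K$, so that $\Omega'=\Omega$ and $\beta=\alpha$. We will use the following observation. If $|\Omega|=m$ and $L$ is transitive on $\Omega$, then every orbit of $L$ on $\Omega\times\Omega$ has length at least $m$. So there are at most $m$ such orbits, and there are exactly $m$ if and only if $L$ induces a regular permutation group on $\Omega$.

Our main result places no condition on the subgroup or on the tuple.

\begin{theorem}
\label{main}
Let $H$ be a subgroup of $G$. Then every generating $n$-tuple of $G$ is Nielsen equivalent to a tuple whose first $\min\{n,|G:H|\}$ entries lie in pairwise distinct left cosets and pairwise distinct right cosets of $H$.
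\end{theorem}

\begin{proof}
Let $(x_1,\ldots,x_n)$ be a generating tuple of $G$.

\smallskip
\textbf{Case 1.}~$m=|G:H|$ is finite.

The result is trivial for $m=1$, so let $m\ge2$. Let $\DD$ be the set of all double cosets. Then $c(\DD)=m$. Since $H$ is itself a double coset and $\ell(H)=1$, we have
$$
N(\DD)\ge1+\left\lceil\frac{m-1}{2}\right\rceil=\left\lfloor\frac m2\right\rfloor+1.
$$
By Theorem \ref{orbits} with $X=\Omega$ and $s=0$, we may assume that $L=\la x_1,\ldots,x_k\ra$ is transitive on $\Omega$ for some $k\le\lfloor\log_2m\rfloor$, and that the permutation groups induced on $\Omega$ by the subgroups $\la x_1,\ldots,x_i\ra$, $0\le i\le k$, form a strictly increasing chain. Let $\rho\le m$ be the number of orbits of $L$ on $\Omega\times\Omega$. The group $G$ has at least two orbits on this set. So by Theorem \ref{orbits} with $X=\Omega\times\Omega$ and $s=k$, we may assume further that $\la x_1,\ldots,x_t\ra$ has the same orbits on $\Omega\times\Omega$ as $G$, where $t=k+j\le n$ and $j\le\lfloor\log_2(\rho-1)\rfloor$. In view of Theorem \ref{basic}, it remains to prove that
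\begin{equation}
\label{eq:t}
t\le\lfloor m/2\rfloor+1.
\end{equation}

We have $t\le f(m)$, where $f(m)=\lfloor\log_2m\rfloor+\lfloor\log_2(m-1)\rfloor$. If $m\ge16$, then $f(m)\le2\log_2m\le m/2$. For smaller $m$ the values are as follows:
$$
\begin{array}{c|cccccccc}
m & 2 & 3 & 4 & 5 & 6,7 & 8 & 9 & 10,\ldots,15\\ \hline
f(m) & 1 & 2 & 3 & 4 & 4 & 5 & 6 & 6\\
\lfloor m/2\rfloor+1 & 2 & 2 & 3 & 3 & 4 & 5 & 5 & \ge6
\end{array}
$$
Thus \eqref{eq:t} holds unless $m\in\{5,9\}$, and for these two values it suffices to show that $t<f(m)$. If $\rho<m$, then $j<\lfloor\log_2(m-1)\rfloor$, because $m-1$ is a power of $2$. If $\rho=m$, then $L$ induces a group of order $m$ on $\Omega$. The chain above then shows that $k\le1$ when $m=5$ and $k\le2$ when $m=9$, so $k<\lfloor\log_2m\rfloor$. In both situations $t<f(m)$.

\smallskip
\textbf{Case 2.}~$|G:H|$ is infinite.

Suppose that $(x_1,\ldots,x_s)$ is diagonal, where $0\le s<n$. By induction it is enough to make $(x_1,\ldots,x_{s+1})$ diagonal by Nielsen moves. Put $L=\la x_1,\ldots,x_s\ra$ and $O=\alpha L$. The sets $A=\{\alpha x_1,\ldots,\alpha x_s\}$ and $B=\{\alpha x_1^{-1},\ldots,\alpha x_s^{-1}\}$ are contained in $O$.

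If $O$ is finite, then it is not $G$-invariant, and we may assume that $y=x_{s+1}$ satisfies $Oy\ne O$. Then $Oy\not\subseteq O$ and $Oy^{-1}\not\subseteq O$. Choose $u,v\in L$ with $\alpha uy\notin O$ and $\alpha v^{-1}y^{-1}\notin O$. For $x=uyv$, both $\alpha x$ and $\alpha x^{-1}$ lie outside $O$, and we replace $y$ by $x$.

If $O$ is infinite, put $y=x_{s+1}$ and choose $u_0,\ldots,u_s\in L$ such that the points $\alpha u_i$ are pairwise distinct. Since $Oy^{-1}$ is infinite, there is $v\in L$ such that $\alpha v^{-1}y^{-1}$ lies outside the finite set $Bu_0\cup\cdots\cup Bu_s$. Then $\alpha(u_iyv)^{-1}\notin B$ for every $i$. The $s+1$ points $\alpha u_iyv$ are pairwise distinct, so one of them lies outside $A$. We replace $y$ by the corresponding element $u_iyv$.
\end{proof}

We can now answer \cite[Question 1]{BCZ16} and \cite[Question 1.3]{CCDP}.

\begin{coro}
\label{answer}
Let $H$ be a subgroup of $G$ which has finite index or, more generally, which has a left-right transversal. Then $H$ has a left-right transversal generating $G$ if and only if $|G:H|\ge d(G)$. Moreover, if $n\le|G:H|$, then every generating $n$-tuple of $G$ is Nielsen equivalent to a tuple of distinct elements of a left-right transversal of $H$.
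\end{coro}

\begin{proof}
A transversal has $|G:H|$ elements, which gives the necessity. Under the hypothesis on $H$, each double coset contains as many left cosets as right cosets of $H$. This follows from Lemma \ref{double} if the index is finite, and by intersecting the double coset with a left-right transversal in general. Hence the last statement follows from Theorem \ref{main} and Lemma \ref{complete} with $E=G$. Taking $n=d(G)$ gives the sufficiency.
\end{proof}

A finite group with a core-free subgroup of index $m$ is a transitive permutation group of degree $m$, and so by Lemma \ref{rank} it is generated by $m-1$ elements. Thus Corollary \ref{answer} yields a two-sided form of Cameron's theorem \cite{Cam}.

\begin{coro}
Every core-free subgroup of a finite group $G$ has a left-right transversal which generates $G$.
\end{coro}

\section{Common transversals and subgroup perfect codes}
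\label{sec:app}

We give two further applications of Theorem \ref{basic}. The first shows that, apart from small indices, the common transversal in the classical theorem for two subgroups can also be chosen to generate the group.

\begin{theorem}
\label{two}
Let $H$ and $K$ be subgroups of $G$ of the same finite index $m\ge13$. If $n\le m$, then every generating $n$-tuple of $G$ is Nielsen equivalent to a tuple of distinct elements of a common transversal of $(H,K)$. In particular, $(H,K)$ has a common transversal generating $G$ if and only if $m\ge d(G)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{orbits} with $X=\Omega\times\Omega'$ and $s=0$. Here $\delta+1\le m^2$, so we may assume that the first $t$ entries generate a subgroup with the same orbits on $\Omega\times\Omega'$ as $G$, where $t\le\lfloor\log_2m^2\rfloor$. If $13\le m\le15$, then $t\le7\le\lceil m/2\rceil$. If $m\ge16$, then $t\le2\log_2m\le m/2$. The set $\DD$ of all double cosets has $N(\DD)\ge\lceil m/2\rceil$ and $c(\DD)=m$. The result now follows from Theorem \ref{basic} and Lemmas \ref{double} and \ref{complete}.
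\end{proof}

\begin{rem}
In contrast to Corollary \ref{answer}, Theorem \ref{two} needs some restriction on $m$. Let $A=\ZZZ_2^2$, $G=A\times A$, $H=A\times\{0\}$ and $K=\{0\}\times A$. Then $m=d(G)=4$. Each coordinate of the four elements of a common transversal runs through $A$, so these elements sum to zero and cannot generate $G$. We have not determined all the exceptional indices, and we do not claim that $13$ is the best bound.
\end{rem}

The second application concerns perfect codes in connected Cayley graphs. It applies in particular to all subgroups of groups of odd order.

\begin{theorem}
\label{code}
Let $H$ be a subgroup of $G$ such that $G/\Core_G(H)$ is finite of odd order. Then $H$ is a perfect code in a connected Cayley graph of $G$ if and only if $|G:H|\ge2d(G)+1$.
\end{theorem}

\begin{proof}
The index of $H$ is odd, say $|G:H|=m=2h+1$.

For the necessity, let $H$ be a perfect code in a connected graph $\Cay(G,S)$. Then $S\cup\{1\}$ is a right transversal of $H$, so $|S|=2h$ and $S\cap H=\emptyset$. Every involution of $G$ lies in $\Core_G(H)$, and hence $S$ consists of $h$ pairs $\{x,x^{-1}\}$. Since $S$ generates $G$, we get $d(G)\le h$.

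For the sufficiency, let $(x_1,\ldots,x_n)$ be a generating tuple with $n\le h$. If $h=0$, then $G$ is trivial, so assume that $h\ge1$. Take $K=H$, and let $Y$ be the set of $2$-element subsets of $\Omega$. The groups induced by $G$ on $\Omega$ and on $Y$ have odd order. In particular, no element of $G$ interchanges two points of $\Omega$. Consequently, for every subgroup $M$ of $G$ that is transitive on $\Omega$,
\begin{equation}
\label{eq:pairs}
o_{\Omega\times\Omega}(M)=2\,o_Y(M)+1.
\end{equation}
Also, $\Delta(D^{-1})$ is obtained from $\Delta(D)$ by interchanging coordinates, so $D^{-1}\ne D$ for every double coset $D\ne H$. Let $\DD$ consist of one member of each pair $\{D,D^{-1}\}$ with $D\ne H$. Then $\DD$ is admissible, and $q=|\DD|=o_Y(G)\ge1$. By Lemma \ref{double}, $\ell(D)=\ell(D^{-1})$ and this number is odd. Therefore $c(\DD)=h$, and $N=N(\DD)$ is equal to $(h+q)/2$.

By Theorem \ref{orbits}(b) with $X=\Omega$ and $s=0$, we may assume that $L=\la x_1,\ldots,x_k\ra$ is transitive on $\Omega$, where $k\le\lfloor\log_2(h+1)\rfloor$, and that the groups induced on $\Omega$ by $\la x_1,\ldots,x_i\ra$, $0\le i\le k$, form a strictly increasing chain. Put $\rho=o_Y(L)$. By \eqref{eq:pairs} and the observation at the beginning of Section \ref{sec:lr}, we have $\rho\le h$, with equality only if $L$ induces a regular group on $\Omega$. By Theorem \ref{orbits}(b) with $X=Y$ and $s=k$, we may assume further that $M=\la x_1,\ldots,x_t\ra$ satisfies $o_Y(M)=q$, where $t=k+j\le n$ and $j\le\lfloor\log_2((\rho-q)/2+1)\rfloor$. By \eqref{eq:pairs}, $M$ has the same orbits on $\Omega\times\Omega$ as $G$.

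We claim that $t\le N$. Indeed,
\begin{equation}
\label{eq:N}
h+1=2N-q+1\le2N,\qquad \frac{\rho-q}{2}+1\le\frac{h-q}{2}+1=N-q+1\le N.
\end{equation}
Hence $k\le\lfloor\log_2N\rfloor+1$ and $j\le\lfloor\log_2N\rfloor$. The sum of these two bounds is at most $N$ unless $N\in\{2,4\}$, when it equals $N+1$. So if $t>N$, then $N\in\{2,4\}$, $2^k=2N$ and $2^j=N$. This forces equality throughout \eqref{eq:N}. Thus $\rho=h=2N-1$, and $L$ induces a group of order $m=4N-1$ on $\Omega$. But then the chain above has length $k=2$ in a group of order $7$, or length $k=3$ in a group of order $15$, and both are impossible. This proves the claim.

Let $E$ be the union of the members of $\DD$. By Theorem \ref{basic} and Lemma \ref{complete}, there is a subset $T$ of $E$ which generates $G$ and contains exactly one element of each left coset and of each right coset of $H$ in $E$. Then $T^{-1}$ contains exactly one element of each right coset of $H$ in $E^{-1}$. Since $G$ is the disjoint union of $H$, $E$ and $E^{-1}$, the set $\{1\}\cup T\cup T^{-1}$ is a right transversal of $H$. Therefore $H$ is a perfect code in the connected graph $\Cay(G,T\cup T^{-1})$.
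\end{proof}

Lemma \ref{rank} shows that the inequality in Theorem \ref{code} always holds when $H$ is core-free. This gives the following result.

\begin{coro}
Every core-free subgroup of a group $G$ of odd order is a perfect code in a connected Cayley graph of $G$.
\end{coro}

\begin{rem}
The parity hypothesis in Theorem \ref{code} cannot be omitted, even if the index is odd and arbitrarily large. Let $m\ge3$ be odd, let
$$
G=\la a,b\mid a^m=b^4=1,\ b^{-1}ab=a^{-1}\ra,
$$
and let $H=\la b\ra$. Then $|G:H|=m$ and $d(G)=2$, and $H$ is a perfect code in $\Cay(G,\la a\ra\setminus\{1\})$. However, each $g\notin\la a,b^2\ra$ satisfies $g^2=b^2$, so $g$ and $g^{-1}=b^2g$ are distinct elements of $Hg$. Hence every inverse-closed transversal of $H$ lies in the proper subgroup $\la a,b^2\ra$, and no connected Cayley graph of $G$ admits $H$ as a perfect code.
\end{rem}

\begin{thebibliography}{00}

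\bibitem{BLS}
L. Babai, E. M. Luks, and \'A. Seress, Fast management of permutation groups, in: \emph{Proc. 29th IEEE Symposium on Foundations of Computer Science}, 1988, 272--282.

\bibitem{BCZ14}
J. Button, M. Chiodo, and M. Zeron-Medina Laris, Coset intersection graphs for groups, {\em Amer. Math. Monthly} 121 (2014) 922--926.

\bibitem{BCZ16}
J. Button, M. Chiodo, and M. Zeron-Medina Laris, Transversals as generating sets in finitely generated groups, {\em Bull. Aust. Math. Soc.} 93 (2016) 47--60. Numbering as in arXiv:1402.0799.

\bibitem{Cam}
P. J. Cameron, Generating a group by a transversal, preprint, \url{https://webspace.maths.qmul.ac.uk/p.j.cameron/preprints/transgenic.pdf}.

\bibitem{CWX}
J. Chen, Y. Wang, and B. Xia, Characterization of subgroup perfect codes in Cayley graphs, {\em Discrete Math.} 343 (2020) 111813.

\bibitem{CCDP}
M. Chiodo, R. Crumplin, O. Donlan, and P. Piwek, Investigating transversals as generating sets for groups, arXiv:1912.02717.

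\bibitem{CF}
G. Cooperman and L. Finkelstein, Combinatorial tools for computational group theory, in: \emph{Groups and Computation}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 11, Amer. Math. Soc., Providence, RI, 1993.

\bibitem{Hall}
P. Hall, On representatives of subsets, {\em J. London Math. Soc.} 10 (1935) 26--30.

\bibitem{HXZ18}
H. Huang, B. Xia, and S. Zhou, Perfect codes in Cayley graphs, {\em SIAM J. Discrete Math.} 32 (2018) 548--559.

\bibitem{MWWZ}
X. Ma, G. L. Walls, K. Wang, and S. Zhou, Subgroup perfect codes in Cayley graphs, {\em SIAM J. Discrete Math.} 34 (2020) 1909--1921.

\bibitem{Ree}
R. Ree, A theorem on permutations, {\em J. Combin. Theory Ser. A} 10 (1971) 174--175.

\bibitem{Scott}
L. L. Scott, Matrices and cohomology, {\em Ann. of Math. (2)} 105 (1977) 473--492.

\bibitem{Whi}
J. Whiston, Maximal independent generating sets of the symmetric group, {\em J. Algebra} 232 (2000) 255--268.

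\bibitem{ZZ}
J. Zhang and S. Zhou, On subgroup perfect codes in Cayley graphs, {\em European J. Combin.} 91 (2021) 103228. Corrected version: arXiv:2006.11104.

\end{thebibliography}

\end{document}
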